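# Diffraction limit of the cumulative gravitational effect of laser pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of laser pulses is predicted to displace a test particle gravitationally by an amount quadratic in the number of pulses. This prediction uses a cylindrical pulse that does not diffract, and it leaves open how large the effect can be. We derive the displacement, at first order in $G$, for periodic trains of free Maxwell pulses, and we maximize it over all spatial profiles and polarizations. In a time $t$, light of average power $P$ and wavelength $\lambda$ accumulates a displacement of at most $2GPt^2/(c^3r_{\min})$, with $r_{\min}\approx0.447\lambda$. We construct the beam that attains this limit. At 800 nm it exceeds the earlier prediction about 1400 times at equal power. For a mirror of large mass $M$ and bounded density, we show that the largest displacement scales as $M^{-1/4}$, and we determine the prefactor within a factor of four.

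---

Light is a relativistic source of gravity that can be switched and shaped in a laboratory, but its field is extremely weak. Falcone and Conti [1] proposed to compensate for this by letting many pulses act on one free particle. They considered cylindrical pulses of radius $r_{\rm p}$, intensity $I$, duration $\tau$ and repetition rate $f_{\rm rep}$, passing at a distance $r_0$. In terms of the average power $P=\pi r_{\rm p}^2I\tau f_{\rm rep}$, their displacement after $N\gg1$ pulses is

$$
|\Delta r|\approx\frac{2GP}{c^3r_0}\,t_N^2,\qquad t_N=\frac{N}{f_{\rm rep}}. \tag{1}
$$

This expression grows without limit as $r_{\rm p}$ and $r_0$ shrink together, where the cylindrical model fails. In this work, we find the law that replaces Eq. (1) for diffracting light, together with its exact maximum.

The field of a thin pencil of light was first computed by Tolman, Ehrenfest and Podolsky [2], and Bonnor [3] obtained exact solutions for beams of null fluid. Rätzel *et al.* [4] analyzed the emission and absorption of a pulse, and Lageyre *et al.* [5] treated pulses of finite radius. The model of Ref. [1] was later extended to moving particles [6]. All these works neglect diffraction. Schneiter *et al.* [7] included it for a Gaussian beam, as an expansion in the divergence angle. Spengler *et al.* [8] studied cavities and massive resonant sensors, with the distance from the beam as a parameter of the order of the waist. To our knowledge, the gravitational effect has not been optimized over the optical field, nor bounded from above.

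Our approach is inspired by the limits on focusing [9] and on optical forces [10,11], where the best illumination is an eigenvector of a quadratic form in the multipole amplitudes. We show that the gravitational form, although nonlocal in the field, is an explicit tridiagonal matrix. For extended mirrors, we combine its integral kernel with Foschi's Fourier restriction inequality [12]. The proofs are given in the Supplemental Material.

*Spacetime of a sequence of pulses*—We work at first order in $G$, as in Eq. (1). We assume steady operation: the stress-energy tensor of light and apparatus is conserved, spatially bounded and periodic with period $1/f_{\rm rep}$. The metric perturbation

$$
h_{\mu\nu}(t,\mathbf x)=\frac{4G}{c^4}\int\frac{\left(T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T\right)(t-|\mathbf x-\mathbf x'|/c,\mathbf x')}{|\mathbf x-\mathbf x'|}\,d^3x' \tag{2}
$$

then has the same period.

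The test particle sits at the center $\mathbf x=0$ of a vacuum ball of radius $R$, and it does not perturb the light. We describe the light by the Riemann–Silberstein vector $\mathbf F=\sqrt{\varepsilon_0/2}\,(\mathbf E+ic\mathbf B)$, whose energy density is $\mathcal E=|\mathbf F|^2$ [13]. Inside the ball, the pulse train is a frequency comb with any finite number of lines:

$$
\mathbf F=\sum_\nu\sqrt{\frac{P_\nu}{c}}\,k_\nu\,\mathbf U_\nu(k_\nu\mathbf x)\,e^{-ick_\nu t},\qquad
\mathbf U_\nu(\mathbf y)=\frac1{2\pi}\int\mathbf g_\nu(\mathbf n)\,e^{i\mathbf n\cdot\mathbf y}\,d\Omega. \tag{3}
$$

Here, the $k_\nu$ are distinct nonzero multiples of $2\pi f_{\rm rep}/c$, and their sign is the helicity. The angular spectra are arbitrary functions on the unit sphere with $i\mathbf n\times\mathbf g_\nu=\mathbf g_\nu$ and $\int|\mathbf g_\nu|^2d\Omega=1$. Equation (3) solves the Maxwell equations exactly, and $P_\nu$ is the incoming power of the line $\nu$. We define

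$$
P=\sum_\nu P_\nu,\qquad \bar k=\frac{2\pi}{\lambda}=\frac1P\sum_\nu P_\nu|k_\nu|. \tag{4}
$$

*Particle trajectories*—A particle initially at rest feels a periodic acceleration, with time average $\bar{\mathbf a}$. After $N$ periods it has moved by

$$
\Delta\mathbf x_N=\frac{N(N-1)}{2f_{\rm rep}^2}\,\bar{\mathbf a}+N\,\Delta\mathbf x_1. \tag{5}
$$

We call $\bar{\mathbf a}\,t_N^2/2$ the cumulative displacement. The source of $\bar{\mathbf a}$ is the time average of Tolman's active density $(T_{00}+T_{ii})/c^2$ [14], which equals $2\mathcal E/c^2$ for light.

The apparatus and everything else outside the ball produce a Newtonian background. The remainder is the pull of the light, and from now on $\bar{\mathbf a}$ denotes this part. Up to an error of at most $4\pi GP/(c^3R)$, which we drop, it is

$$
\bar{\mathbf a}=\frac{4G}{c^3}\sum_\nu P_\nu k_\nu\,\mathbf Q[\mathbf g_\nu],\qquad
\mathbf Q[\mathbf g]=\frac{i}{2\pi}\iint\mathbf g^*(\mathbf n')\cdot\mathbf g(\mathbf n)\,\frac{\mathbf n-\mathbf n'}{|\mathbf n-\mathbf n'|^2}\,d\Omega\,d\Omega'. \tag{6}
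$$

We write $|\bar{\mathbf a}|=4GP/(c^3r_{\rm eff})$. The cumulative displacement is then given by Eq. (1) with $r_0$ replaced by $r_{\rm eff}$, and a narrow paraxial beam has $r_{\rm eff}\approx r_0$. The pulse duration and the peak intensity do not appear, because the relative phases of the lines drop out.

*Optimal sequence of pulses*—We expand each line in helicity multipoles centered on the particle,

$$
\mathbf g=\sum_{\ell\ge1}\sum_{|m|\le\ell}(-i)^\ell\alpha_{\ell m}\mathbf Y_{\ell m},\qquad\sum_{\ell,m}|\alpha_{\ell m}|^2=1.
$$

The pull along the $z$ axis couples only neighboring orders:

$$
Q_z=2\sum_{\ell,m}b_{\ell m}\,{\rm Re}\left(\alpha^*_{\ell+1,m}\alpha_{\ell m}\right),\qquad
b_{\ell m}=\sqrt{\frac{(\ell+1)^2-m^2}{\ell(\ell+2)(2\ell+1)(2\ell+3)}}. \tag{7}
$$

Let $\mu$ be the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $b_{10},b_{20},\dots$. Our main result is that every pulse train (3) satisfies

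$$
r_{\rm eff}\ge r_{\min}=\frac{1}{\mu\bar k}\approx0.447\,\lambda,\qquad 0.3555<\mu<0.3558. \tag{8}
$$

Equality is attained for every power spectrum. For positive helicity, the optimal line is unique up to a phase once the direction of the pull is fixed. It has $m=0$ and amplitudes

$$
(\alpha_{10},\alpha_{20},\dots)\approx(0.58,\ 0.69,\ 0.41,\ 0.16,\ 0.05,\ \dots).
$$

The negative-helicity optimum is its mirror image, and the two can be combined into a radially polarized beam. This beam converges from all directions and pulls the particle along its symmetry axis.

The optimal beam illuminates the particle. To keep the particle dark, we remove all multipoles with $\ell<L$. The energy density then vanishes at the center as $r^{2L-2}$, and the dark core has a radius of about $L/k$. For wave number $k$, the sharp limit becomes $r_{\rm eff}\ge1/(\mu_Lk)$, where $\mu_L$ is the largest eigenvalue of the same matrix restricted to $\ell\ge L$. We find

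$$
\frac1{x_L}\le\mu_L\le\frac{L+1}{\sqrt{L(L+2)}}\,\frac1{x_L}, \tag{9}
$$

where $x_L$ is the first positive zero of the spherical Bessel function $j_{L-1}$. The left-hand value is realized in closed form by $m=1$ and $\alpha_{\ell1}\propto\sqrt{2\ell+1}\,j_\ell(x_L)$. This gives $r_{\rm eff}=\lambda/2$ for $L=1$. For $L=2$ it gives $r_{\rm eff}\approx0.715\lambda$, with both $\mathbf E$ and $\mathbf B$ vanishing at the particle at all times.

For large $L$, Eq. (9) yields $1/\mu_L=L+1.8557\ldots L^{1/3}+O(1)$. Hence, Eq. (1) is asymptotically optimal when the light must stay outside a large radius $r_0=L/k$. Equations (8) and (9) show exactly how much can be gained by shrinking that radius.

*Extended mirrors*—A real mirror cannot place all its mass at the point of strongest pull. We consider a body of any shape, with mass $M$ and density at most $\rho_0$, and we define $r_{\rm eff}$ through the acceleration of its center of mass. For every pulse train (3),

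$$
\frac1{r_{\rm eff}}\le\min\left\{\mu\bar k,\ \sqrt{2\pi}\left(\frac{\rho_0\bar k}{M}\right)^{1/4}\right\}. \tag{10}
$$

The exponent is optimal. As $Mk^3/\rho_0\to\infty$, a suitable rod parallel to a Gaussian beam reaches

$$
\frac1{r_{\rm eff}}\ge0.68\left(\frac{\rho_0k}{M}\right)^{1/4}. \tag{11}
$$

Moreover, for monochromatic light Eq. (10) is attained within a universal constant factor at every mass.

Keeping the mirror dark costs little. Take a uniform rod of radius $\Lambda w$ and length $kw^2$, whose axis lies at a distance $2\Lambda w$ from a beam of waist $w$. In the same limit,

$$
\frac1{r_{\rm eff}}\ge\left[\frac{\pi^{1/4}\left(1-e^{-\Lambda^2}\right)}{2\sqrt\Lambda}+o(1)\right]\left(\frac{\rho_0k}{M}\right)^{1/4}, \tag{12}
$$

while the intensity on the rod is at most $e^{-\Lambda^2}+o(1)$ times its peak value.

*Concluding remarks*—The parameters of Ref. [1] correspond to $P\approx0.52$ MW, $r_0=500\ \mu$m and a displacement of $6.7\times10^{-18}$ m in 10 hours. We keep this power and duration, and choose $\lambda=800$ nm. The optimal beam then gives $9.4\times10^{-15}$ m, about 1400 times more, and no free-space beam can do better. The $L=2$ beam, which vanishes at the particle, gives $5.9\times10^{-15}$ m.

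The cumulative displacement is a slow drift rather than a signal at $f_{\rm rep}$. A natural benchmark is therefore the standard quantum limit $\sqrt{\hbar t/M}$ of a free mass [15], although special quantum states can beat it [16]. Let $\mathcal S$ be the ratio of the displacement to this limit, and take $\rho_0=2\times10^4\ {\rm kg/m^3}$. A micron-sized mirror, as proposed in Ref. [1], has $M\approx2\times10^{-14}$ kg and $\mathcal S\approx5\times10^{-10}$. By Eq. (8), no beam shaping can raise this above $7\times10^{-7}$. For any mirror, Eq. (10) gives

$$
\mathcal S\le2.8\times10^{-3}\,(M/{\rm kg})^{1/4}. \tag{13}
$$

With this power and duration, no free mirror lighter than $10^{10}$ kg reaches the standard quantum limit.

The rod of Eq. (12) comes close to the bound. For $M=1$ kg and $\Lambda=8$, it is 1.4 m long and 3.4 mm in radius. At leading paraxial order it has $\mathcal S\approx2.6\times10^{-4}$. This is $5\times10^5$ times the value for the micron-sized mirror, and within a factor of 11 of Eq. (13). Any substantial further gain at this mass and wavelength must come from longer times or higher circulating power [8].

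These results concern bodies initially at rest and light that propagates freely around them. They do not cover guided or evanescent fields, or light scattered by the mirror. An experiment must also control radiation pressure and the Newtonian background of the apparatus. The constant in Eq. (8) is sharp, whereas the best asymptotic constant in Eq. (10) is only located between $0.68$ and $\sqrt{2\pi}$.

---

# Supplemental Material

## I. Spacetime of a sequence of pulses

In this section, we fix the normalization of Eq. (3) and bound the contribution of distant light.

### A. Light field

The vacuum Maxwell equations read $i\partial_t\mathbf F=c\nabla\times\mathbf F$ and $\nabla\cdot\mathbf F=0$. Each line of Eq. (3) solves them, because $i\mathbf n\times\mathbf g=\mathbf g$. At large $y=|\mathbf y|$, stationary phase gives, in the mean-square sense,

$$
\mathbf U(\mathbf y)\simeq\frac{\mathbf g(\hat{\mathbf y})e^{iy}-\mathbf g(-\hat{\mathbf y})e^{-iy}}{iy}.
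$$

The incoming and outgoing waves thus each carry the power $P_\nu$. Distinct lines have distinct signed frequencies, so the time-averaged energy density is

$$
\bar{\mathcal E}(\mathbf x)=\frac1c\sum_\nu P_\nu k_\nu^2\,|\mathbf U_\nu(k_\nu\mathbf x)|^2. \tag{S1}
$$

With $\mathbf q=\mathbf n-\mathbf n'$, each line obeys

$$
|\mathbf U(\mathbf y)|^2=\frac1{4\pi^2}\iint\mathbf g^*(\mathbf n')\cdot\mathbf g(\mathbf n)\,e^{i\mathbf q\cdot\mathbf y}\,d\Omega\,d\Omega'. \tag{S2}
$$

For any symmetric kernel $K\ge0$, the inequality $2ab\le a^2+b^2$ gives the Schur bound

$$
\iint K(\mathbf n,\mathbf n')\,|\mathbf g(\mathbf n)|\,|\mathbf g(\mathbf n')|\,d\Omega\,d\Omega'\le\sup_{\mathbf n}\int K(\mathbf n,\mathbf n')\,d\Omega'. \tag{S3}
$$

After the azimuthal integration, $d\Omega'=2\pi q\,dq$ with $0\le q\le2$. In particular, the kernel $1/q$ defines a bounded form.

### B. Distant light

We insert Eq. (S2) into $\int|\mathbf U|^2e^{-\sigma y^2}d^3y$ and take absolute values. We then integrate over $\sigma>0$ with the weight $e^{-\sigma Y^2}$, using

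$$
\int_0^\infty(\pi/\sigma)^{3/2}e^{-q^2/4\sigma-\sigma Y^2}d\sigma=\frac{2\pi^2e^{-qY}}{q}.
$$

Equation (S3) yields

$$
\int\frac{|\mathbf U|^2}{y^2+Y^2}\,d^3y\le\pi\int_0^2e^{-qY}dq\le\frac\pi Y.
$$

For $y>Y$ we have $1/y^2\le2/(y^2+Y^2)$. Setting $Y=|k_\nu|R$ and summing over the lines, we obtain

$$
\frac{2G}{c^2}\int_{|\mathbf x|>R}\frac{\bar{\mathcal E}}{|\mathbf x|^2}\,d^3x\le\frac{4\pi GP}{c^3R}. \tag{S4}
$$

## II. Particle trajectories

### A. Accumulation over many pulses

At first order in $G$, the geodesic equation of a particle initially at rest is

$$
\ddot x^i=\frac{c^2}2\,\partial_ih_{00}-c\,\partial_th_{0i}, \tag{S5}
$$

with the right-hand side evaluated at the initial position. This acceleration is periodic, so the velocity after $n$ periods is $n\bar{\mathbf a}/f_{\rm rep}$. The displacement during the next period is $n\bar{\mathbf a}/f_{\rm rep}^2+\Delta\mathbf x_1$. Summing over $n=0,\dots,N-1$ proves Eq. (5).

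The last term of Eq. (S5) averages to zero, and the retardation in Eq. (2) does not affect a time average. The total mean acceleration is therefore

$$
\frac G{c^2}\int\overline{(T_{00}+T_{ii})}\;\frac{\mathbf x}{|\mathbf x|^3}\,d^3x. \tag{S6}
$$

A periodic gauge transformation changes $h_{00}$ by a time derivative and leaves this result unchanged. The metric corrections to light travel times are periodic as well. An interferometer thus records the difference between the cumulative displacements of its mirrors.

### B. Pull of a single line

Inside the ball, $T_{00}+T_{ii}=2\mathcal E$. We extend this part of Eq. (S6) to all space by using the free field (3), with the error bounded by Eq. (S4). Equation (S1) then gives the first formula of Eq. (6), with

$$
\mathbf Q=\frac12\int|\mathbf U(\mathbf y)|^2\,\frac{\mathbf y}{y^3}\,d^3y.
$$

We insert Eq. (S2) and use

$$
\int_{y<Y}e^{i\mathbf q\cdot\mathbf y}\,\frac{\mathbf y}{y^3}\,d^3y=4\pi i\,\frac{\mathbf q}{q^2}\left(1-\frac{\sin qY}{qY}\right).
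$$

By Eq. (S3), dominated convergence applies as $Y\to\infty$. This proves the second formula of Eq. (6) and shows that $\mathbf Q$ is a bounded form.

## III. Optimal sequence of pulses

### A. Multipole representation

The fields with $i\mathbf n\times\mathbf g=\mathbf g$ have the orthonormal basis

$$
\mathbf Y_{\ell m}=\sqrt{\frac{2\ell+1}{4\pi}}\;e^{im\varphi}\,d^\ell_{m1}(\theta)\,\boldsymbol\epsilon(\mathbf n),\qquad
\boldsymbol\epsilon=\frac{\hat{\boldsymbol\theta}+i\hat{\boldsymbol\varphi}}{\sqrt2},
$$

where $d^\ell_{m1}$ is the Wigner function. Each angular momentum $\ell\ge1$ occurs once. Multiplication by $n_z$ preserves $m$ and changes $\ell$ by at most one, with the Clebsch–Gordan matrix element [17]

$$
\langle\ell+1,m|n_z|\ell,m\rangle=\frac1{\ell+1}\sqrt{\frac{[(\ell+1)^2-m^2]\,\ell(\ell+2)}{(2\ell+1)(2\ell+3)}}. \tag{S7}
$$

Let $V_\eta$ be the operator on this space whose form has the kernel $1/(q^2+\eta^2)$. The commutator $[V_\eta,n_z]$ has the kernel $q_z/(q^2+\eta^2)$. By dominated convergence,

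$$
Q_z[\mathbf g]=\frac i{2\pi}\lim_{\eta\to0}\langle\mathbf g,[V_\eta,n_z]\mathbf g\rangle. \tag{S8}
$$

Since $V_\eta$ commutes with rotations, it acts on angular momentum $\ell$ as a number $v_\ell(\eta)$. To find this number, we evaluate $V_\eta\mathbf Y_{\ell1}$ at the north pole, where $\mathbf Y_{\ell1}$ points along $\boldsymbol\epsilon_+=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$. With $\xi=\cos\theta$, we have

$$
\boldsymbol\epsilon_+^*\cdot\boldsymbol\epsilon=e^{-i\varphi}\,\frac{1+\xi}2,\qquad d^\ell_{11}=\frac{1+\xi}2\,P^{(0,2)}_{\ell-1}(\xi),
$$

where $P_n^{(a,b)}$ is a Jacobi polynomial. Hence,

$$
v_\ell(\eta)=2\pi\int_{-1}^1\left(\frac{1+\xi}2\right)^2\frac{P^{(0,2)}_{\ell-1}(\xi)}{2(1-\xi)+\eta^2}\,d\xi.
$$

These eigenvalues diverge logarithmically as $\eta\to0$, like the Coulomb-type phase shifts of gravitational scattering [18]. Their differences remain finite. To compute them, we use the contiguous relation [19]

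$$
P^{(0,2)}_{\ell-1}-P^{(0,2)}_\ell=\frac{\ell+1}\ell\,(1-\xi)\,P^{(1,2)}_{\ell-1}.
$$

The Rodrigues formula, followed by $n$ integrations by parts, gives

$$
\int_{-1}^1(1+\xi)^2P_n^{(1,2)}\,d\xi=2^{-n}\int_{-1}^1(1+\xi)^{n+2}d\xi=\frac8{n+3}.
$$

As a result,

$$
\lim_{\eta\to0}\,(v_\ell-v_{\ell+1})=2\pi\,\frac{\ell+1}{\ell(\ell+2)}. \tag{S9}
$$

The commutator in Eq. (S8) has no diagonal elements. By Eqs. (S7) and (S9), the element of $Q_z$ between $\langle\ell+1,m|$ and $|\ell,m\rangle$ is $-ib_{\ell m}$. The phases $(-i)^\ell$ in the expansion of $\mathbf g$ remove the factor $-i$. This proves Eq. (7) for finite sums, and for all $\mathbf g$ by boundedness.

### B. Largest eigenvalue

Let $J$ be the tridiagonal matrix with entries $b_\ell=b_{\ell0}$. These are positive and decrease to zero, so $J$ is compact. By the Perron–Frobenius theorem, its norm is a simple eigenvalue $\mu$ with a strictly positive eigenvector. Since $b_{\ell m}<b_\ell$ for $m\ne0$, we have

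$$
|Q_z|\le\sum_m2\sum_\ell b_\ell\,|\alpha_{\ell+1,m}|\,|\alpha_{\ell m}|\le\mu.
$$

The value $Q_z=\mu$ is reached only by that eigenvector in the sector $m=0$, up to a phase. The replacement $\alpha_{\ell m}\to(-1)^\ell\alpha_{\ell m}$ reverses $Q_z$, so lines of either helicity can pull in the same direction. Choosing the $z$ axis along $\bar{\mathbf a}$ and summing over the lines proves the bound (8) and its attainment.

It remains to enclose $\mu$. Let $J_n$ be the truncation of $J$ to $\ell\le n$, whose largest eigenvalue increases to $\mu$. The matrix $1-xJ_n$ is positive definite exactly when all the pivots

$$
p_n=1,\qquad p_\ell=1-\frac{x^2b_\ell^2}{p_{\ell+1}}
$$

are positive. The first entries are

$$
(b_1^2,\dots,b_5^2)=\left(\frac4{45},\ \frac9{280},\ \frac{16}{945},\ \frac{25}{2376},\ \frac{36}{5005}\right).
$$

Take $x^2=7.9$ and any $n\ge5$. For $\ell\ge5$ we have $x^2b_\ell^2<0.0569<0.939\times0.061$, so $p_\ell\ge0.939$ by downward induction. It follows that $p_4>0.91147$, $p_3>0.85325$ and $p_2>0.70239$. Since $x^2b_1^2<0.70223$, we also have $p_1>0$.

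Now take $x^2=7.91$ and $n=5$. Then $0<p_4<0.9168$, $0<p_3<0.8540$ and $0<p_2<0.7023$. Since $x^2b_1^2>0.7031$, we have $p_1<0$.

Therefore $7.91^{-1/2}<\mu\le7.9^{-1/2}$, which gives the enclosure in Eq. (8). The amplitudes quoted in the main text follow from the eigenvalue recurrence.

### C. Dark beams

The argument of Sec. III B applies unchanged to $\ell\ge L$ and gives the sharp bound $\mu_L$. In the sector $m=1$, the entries simplify to

$$
b_{\ell1}=\frac1{\sqrt{(2\ell+1)(2\ell+3)}}.
$$

This is the matrix known to generate the zeros of Bessel functions [20]. Indeed, the recurrence $j_{\ell-1}+j_{\ell+1}=(2\ell+1)j_\ell/x$ shows that $\sqrt{2\ell+1}\,j_\ell(x)$, with $\ell\ge L$, is an eigenvector with eigenvalue $1/x$ whenever $j_{L-1}(x)=0$.

This vector is square summable. At $x=x_L$ it is also positive, because the first zero of $j_\ell$ increases with $\ell$. Hence, $1/x_L$ is the largest eigenvalue in this sector. Equation (9) follows from

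$$
1\le\frac{b_{\ell0}}{b_{\ell1}}=\frac{\ell+1}{\sqrt{\ell(\ell+2)}}\le\frac{L+1}{\sqrt{L(L+2)}}.
$$

The large-$L$ expansion follows from that of the first zero of the Bessel function of order $L-1/2$ [21].

Finally, the Cartesian components of $\mathbf Y_{\ell m}$ contain only scalar harmonics of degree at least $\ell-1$. The plane-wave expansion and the Cauchy–Schwarz inequality give

$$
|\mathbf U(\mathbf y)|^2\le\frac1\pi\sum_{n\ge L-1}(2n+1)\,j_n(y)^2.
$$

The right-hand side is $O(y^{2L-2})$ near the origin. By the Debye asymptotics [21], it is exponentially small in $L$ for any fixed $y/L<1$.

## IV. Extended mirrors

### A. Upper bound

Translating the particle by $\mathbf x$ multiplies $\mathbf g$ by $e^{ik\mathbf n\cdot\mathbf x}$. The bound (8) thus holds at every point of the body, which proves the first entry of Eq. (10).

For the second entry, we consider one line with $k>0$. The case $k<0$ follows by inverting the body. We define

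$$
\tilde\rho(\mathbf y)=\frac{\rho(\mathbf y/k)}{Mk^3},\qquad
\chi(\mathbf q)=\int\tilde\rho\,e^{i\mathbf q\cdot\mathbf y}d^3y,\qquad s=\frac{Mk^3}{\rho_0}.
$$

Then $|\chi|\le1$ and $\|\tilde\rho\|_2\le s^{-1/2}$. The mean pull along a unit vector $\mathbf e$ is

$$
Q_\rho=\frac i{2\pi}\iint\mathbf g^*(\mathbf n')\cdot\mathbf g(\mathbf n)\,\frac{\mathbf e\cdot\mathbf q}{q^2}\,\chi(\mathbf q)\,d\Omega\,d\Omega'. \tag{S10}
$$

For $\beta>0$, we split $\mathbf e\cdot\mathbf q/q^2=K_1+K_2$, where $K_2$ is this function clipped to the interval $[-\beta,\beta]$. Thus $|K_1|=(|\mathbf e\cdot\mathbf q|/q^2-\beta)_+$, with $(\cdot)_+$ as the positive part.

To bound the contribution of $K_1$, we write $\mathbf q=2(\mathbf n\cdot\boldsymbol\omega)\boldsymbol\omega$, with $\boldsymbol\omega$ a unit vector and $\mathbf n\cdot\boldsymbol\omega>0$. Then $d\Omega'=2q\,d\Omega_\omega$. We use the identities

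$$
(|a|-|b|)_+=\frac{|a+b|+|a-b|}2-|b|,\qquad\int|\mathbf v\cdot\boldsymbol\omega|\,d\Omega_\omega=2\pi|\mathbf v|,
$$

where the integral runs over the whole sphere. They give

$$
\begin{aligned}
\frac1{2\pi}\int|K_1|\,d\Omega'&=\frac1{2\pi}\int\left(|\mathbf e\cdot\boldsymbol\omega|-2\beta|\mathbf n\cdot\boldsymbol\omega|\right)_+d\Omega_\omega\\
&=\frac{|\mathbf e+2\beta\mathbf n|+|\mathbf e-2\beta\mathbf n|}2-2\beta
\le\sqrt{1+4\beta^2}-2\beta\le\frac1{4\beta}.
\end{aligned}
$$

By Eq. (S3), $K_1$ contributes at most $1/(4\beta)$ to $|Q_\rho|$.

For $K_2$, we use Foschi's sharp form of the Stein–Tomas inequality [12]. It states that every square-integrable scalar function $g$ on the unit sphere satisfies

$$
\left\|\int g(\mathbf n)\,e^{i\mathbf n\cdot\mathbf y}d\Omega\right\|_{L^4(\mathbb R^3)}\le2\pi\,\|g\|_{L^2(S^2)}.
$$

Applied to each Cartesian component, it gives $\||\mathbf U|^2\|_2\le\sum_i\|U_i\|_4^2\le1$.

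Consider the image of the measure $\mathbf g^*(\mathbf n')\cdot\mathbf g(\mathbf n)\,d\Omega\,d\Omega'$ under the map $(\mathbf n,\mathbf n')\mapsto\mathbf q$. By Eq. (S2), its Fourier transform is $4\pi^2|\mathbf U|^2$. By Plancherel's theorem, it has a square-integrable density of norm at most $4\pi^2(2\pi)^{-3/2}$. Also, $\|K_2\chi\|_2\le\beta(2\pi)^{3/2}s^{-1/2}$. The Cauchy–Schwarz inequality therefore bounds the contribution of $K_2$ by $2\pi\beta s^{-1/2}$.

Adding the two contributions, we obtain

$$
|Q_\rho|\le\min_{\beta>0}\left(\frac1{4\beta}+\frac{2\pi\beta}{\sqrt s}\right)=\sqrt{2\pi}\,s^{-1/4}.
$$

We multiply by $|k_\nu|P_\nu$ and sum over the lines. Concavity gives $\sum_\nu P_\nu|k_\nu|^{1/4}\le P\bar k^{1/4}$, which completes the proof of Eq. (10).

### B. Gaussian beam

We set $\delta=1/(kw)$ and $\mathbf n_\perp=\delta\mathbf p$. On the cap $|\mathbf n_\perp|<1/2$, $n_z>0$, we choose

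$$
\mathbf g=\frac{C_\delta}\delta\,\gamma(\mathbf p)\,e^{i\varphi}\boldsymbol\epsilon(\mathbf n),\qquad\gamma(\mathbf p)=\frac{e^{-p^2/4}}{\sqrt{2\pi}},
$$

and we take $\mathbf g=0$ elsewhere. This defines an exact Maxwell field, and the normalization $C_\delta$ tends to 1 as $\delta\to0$.

We introduce the scaled coordinates $\mathbf X=\mathbf x_\perp/w$ and $Z=z/(kw^2)$. Uniformly on bounded sets, $cw^2\bar{\mathcal E}/P$ tends to $|\psi|^2$, where

$$
\psi=\frac1{2\pi}\int\gamma\,e^{i\mathbf p\cdot\mathbf X-iZp^2/2}d^2p,\qquad
|\psi|^2=\frac{2e^{-2X^2/W^2}}{\pi W^2},\qquad W^2=1+4Z^2.
$$

We take the body to have density $\rho_0D(\mathbf X,Z)$, for a fixed integrable function $0\le D\le1$. Its mass is $M=\rho_0kw^4\int D$, so $\delta\to0$ corresponds to $s\to\infty$.

For transverse $\mathbf e$, the integrand of $Q_\rho/\delta$ in Eq. (S10) is dominated by a constant times $\gamma(\mathbf p)\gamma(\mathbf p')/|\mathbf p-\mathbf p'|$. We can therefore pass to the limit, where

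$$
\frac{\delta\,\mathbf q_\perp}{q^2}\to\frac{\mathbf p-\mathbf p'}{|\mathbf p-\mathbf p'|^2},\qquad\frac{q_z}{\delta^2}\to-\frac{p^2-p'^2}2.
$$

The two-dimensional Fourier transform of $\mathbf X/X^2$ is $2\pi i\mathbf p/p^2$. It follows that $kwQ_\rho$ tends to the $D$-weighted mean of $\mathbf e\cdot\mathbf A$, with

$$
\mathbf A(\mathbf X,Z)=\int|\psi(\mathbf X',Z)|^2\,\frac{\mathbf X'-\mathbf X}{|\mathbf X'-\mathbf X|^2}\,d^2X'=-\frac{\mathbf X}{X^2}\left(1-e^{-2X^2/W^2}\right). \tag{S11}
$$

The same argument applies to a point particle, and it reproduces Eq. (1) for $X\gg W$.

### C. Rods

For Eq. (11), we take $D=e^{-|\mathbf X-\mathbf d|^2}$ on $|Z|\le\sqrt3/2$, with $d^2=5/2$. Then $\int D=\pi\sqrt3$. By convolution of the two Gaussians, the mean pull on each slice is $(1-e^{-d^2/\zeta})/d$, where $\zeta=1+W^2/2$.

The variable $\zeta$ ranges over $[3/2,3]$ and has mean 2. The pull is convex in $\zeta$ for $\zeta>d^2/2$, so Jensen's inequality bounds its mean from below by $(1-e^{-5/4})/d$. Eliminating $w$ in favor of $M$, we obtain the constant

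$$
(\pi\sqrt3)^{1/4}\,\frac{1-e^{-5/4}}{\sqrt{5/2}}>0.68.
$$

For Eq. (12), we take $D=1$ on $|\mathbf X-\mathbf d|\le\Lambda$, $|Z|\le1/2$, with $d=2\Lambda$. Then $\int D=\pi\Lambda^2$. On the rod, $X\ge\Lambda$ and $W^2\le2$, so $e^{-2X^2/W^2}\le e^{-\Lambda^2}$. This proves the bound on the intensity.

The function $\mathbf d\cdot\mathbf X/(dX^2)$ is positive and harmonic on the cross section of the rod, so its mean is $1/d$. By Eq. (S11), the mean pull is at least $(1-e^{-\Lambda^2})/(2\Lambda)$. Eliminating $w$ proves Eq. (12).

Finally, let $S(s)$ be the supremum of $1/(kr_{\rm eff})$ over all monochromatic beams and all bodies with a given $s$. This function is nonincreasing, because discarding the part of a body where the pull is weakest cannot lower the mean pull. Equation (11) gives $S(s)\ge0.68\,s^{-1/4}$ for all $s$ above some $s_0$, and monotonicity gives $S(s)\ge S(s_0)>0$ below $s_0$. Hence, Eq. (10) is attained within a universal constant factor at every mass.
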